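# Spreading of a strong competitor in general domains: a short proof without heat kernels or Harnack inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yan and Sheng proved invasion and bounds on the spreading speeds for the monostable Lotka–Volterra competition system in general unbounded domains. We derive their invasion theorem and their speed bounds in extension and exterior domains from two elementary energy estimates. The proofs use no heat kernel bound, no Harnack inequality and no spreading theorem for the scalar KPP equation. They also remove hypotheses. Invasion holds in every locally smooth domain, and the upper spreading speed in extension domains is at most $2\sqrt{d_1r_1}$ for all parameters.

## 1. Introduction

### 1.1 Setting

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be open, connected and locally of class $C^2$. Consider

$$
\begin{cases}
u_t=d_1\Delta u+r_1u(1-u-a_1v)&\text{in }(0,\infty)\times\Omega,\\
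v_t=d_2\Delta v+r_2v(1-v-a_2u)&\text{in }(0,\infty)\times\Omega,\\
\partial_\nu u=\partial_\nu v=0&\text{on }(0,\infty)\times\partial\Omega,
\end{cases}\tag{1}
$$

where $d_i,r_i>0$ and $0<a_1<1<a_2$. Let $\Theta$ be the set of continuous pairs $(u_0,v_0):\overline\Omega\to[0,1]^2$ with $u_0\not\equiv0$ that equal $(0,1)$ outside a compact set. As in [YS], $U=(u,v)$ denotes the solution with initial value in $\Theta$. It is continuous on $[0,\infty)\times\overline\Omega$, classical for $t>0$, and takes values in $[0,1]^2$.

We recall the speeds of [YS, Definitions 1.1–1.5 and Remark 1.6]. Fix a unit vector $\mathbf e$ and a point $\xi\in\mathbb R^N$. Call $A>0$ *admissible* if the sets $B_s=\overline\Omega\cap\overline{B(\xi+s\mathbf e,A)}$ are nonempty for all large $s$. The domain is *strongly unbounded* in the direction $\mathbf e$ if such an $A$ exists. Say that $c>0$ is

- *ahead* if $\sup\{(u+1-v)(t,x): x\in B_s,\ s\ge ct\}\to0$ as $t\to\infty$;
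- *behind* if $\sup\{(1-u+v)(t,x): x\in B_s,\ \tau\le s\le ct\}\to0$ as $\tau,t\to\infty$ with $\tau\le ct$.

Then $w^*(\mathbf e,\xi)$ is the infimum of the $c$ that are ahead for some admissible $A$, and $w_*(\mathbf e,\xi)$ is the supremum of those that are behind for some admissible $A$. The speeds $w^*(\mathbf e)$ and $w_*(\mathbf e)$ are defined in the same way with $\xi=0$ and "every admissible $A$". Here $\inf\emptyset=\infty$ and $\sup\emptyset=0$. We call

$$w_*(\mathbf e)\le w_*(\mathbf e,\xi)\le w^*(\mathbf e,\xi)\le w^*(\mathbf e)$$

*the four speeds*. Statements about them refer to all $\xi$ and all directions in which $\Omega$ is strongly unbounded.

The domain has the *extension property* if there is a bounded linear extension operator $W^{1,p}(\Omega)\to W^{1,p}(\mathbb R^N)$ for each $1\le p\le\infty$. Exterior domains (those with compact complement) of class $C^2$ have it [St, Ch. VI]. The case $p=1$ and the Sobolev inequality in $\mathbb R^N$ give

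$$
\|f\|_{L^{N/(N-1)}(\Omega)}\le S\int_\Omega(|\nabla f|+|f|)\qquad\text{for all }f\in W^{1,1}(\Omega).\tag{S}
$$

This is all we use of the extension property.

### 1.2 Known results

Put

$$c_{\rm lin}=2\sqrt{d_1r_1(1-a_1)},\qquad c_{\rm KPP}=2\sqrt{d_1r_1}.$$

On the line, the minimal wave speed lies in $[c_{\rm lin},c_{\rm KPP}]$ by Kan-on [K]. Lewis, Li and Weinberger [LLW] gave conditions under which it equals $c_{\rm lin}$.

For the scalar KPP equation, the theory in general domains is due to Berestycki, Hamel and Nadirashvili [BHN]. Rossi [R] extended their invasion theorem to all uniformly $C^2$ domains.

For system (1) in general domains, the best results and the only proofs that I know are those of Yan and Sheng [YS].

- **Theorem 1.11.** With the extension property, $u\to0$ uniformly on $|x|\ge ct$ for $c>c_{\rm KPP}$, so the two lower speeds are at most $c_{\rm KPP}$. If also $d_1=d_2$ and $a_1a_2\le1$, then $U\to(0,1)$ uniformly on $|x|\ge ct$ for $c>c_{\rm lin}$, so the upper speeds are at most $c_{\rm lin}$. A bound on $w^*$ for general parameters is left open.
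- **Theorem 1.9.** Assume a uniform interior ball condition. Assume also that, uniformly in $\xi$, $|\Omega\cap B(\xi,r)|>0$ for large $r$ and $|\Omega\cap B(\xi,r+1)|/|\Omega\cap B(\xi,r)|\to1$. Then $\Omega$ is strongly unbounded in all directions, $U\to(1,0)$ locally uniformly, and the speeds are the same for all data with $u_0<1$ and $v_0>0$.
- **Theorems 1.12 and 1.13, Corollary 1.14.** In exterior domains, $U\to(1,0)$ uniformly on $|x|\le ct$ for $c<c_{\rm lin}$. The four speeds lie between $c_{\rm lin}$ and $\max\{c_{\rm KPP},\sqrt{2d_2r_1}\}$. They equal $c_{\rm lin}$ if $d_1=d_2$ and $a_1a_2\le1$.

### 1.3 The theorem

**Theorem.** *Let $U$ solve (1) with initial value in $\Theta$.*

**(A) Upper bound.** *Assume* (S). *Set*

$$
\bar c=\begin{cases}2\sqrt{d_1r_1\,(1-\min\{a_1,1/a_2\})}&\text{if }d_1=d_2,\\ c_{\rm KPP}&\text{otherwise.}\end{cases}
$$

*For every $c>\bar c$,*

$$\sup_{x\in\overline\Omega,\ |x|\ge ct}(u+1-v)(t,x)\to0\quad\text{as }t\to\infty .$$

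*In particular, the four speeds are at most $\bar c$.*

**(B) Invasion.** *With no further assumption on $\Omega$, $U(t,\cdot)\to(1,0)$ locally uniformly in $\overline\Omega$. Each of the four speeds takes the same value for all data in $\Theta$ with $u_0<1$ and $v_0>0$ on $\overline\Omega$.*

**(C) Lower bound.** *If $\Omega$ is an exterior domain and $0\le c<c_{\rm lin}$, then*

$$\sup_{x\in\overline\Omega,\ |x|\le ct}(1-u+v)(t,x)\to0\quad\text{as }t\to\infty .$$

*In particular, the four speeds lie in $[c_{\rm lin},\bar c]$.*

The speed bounds follow from the displayed limits, because $|x|=s+O(1)$ on $B_s$.

We always have $\bar c\le c_{\rm KPP}$, and $\bar c=c_{\rm lin}$ when $d_1=d_2$ and $a_1a_2\le1$. So the theorem contains all the results of [YS] listed above. (The strong unboundedness in their Theorem 1.9 is immediate from its volume hypothesis.) Their Theorem 1.8 on the dependence on $\xi$, their half-cylinder bound and their examples are separate results, which we neither use nor reprove.

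### 1.4 What is new

The main contribution is a simpler proof.

| Part | Ingredients in [YS] | Ingredients here |
|---|---|---|
| (A) | Gaussian Neumann heat kernel bounds with almost sharp constant, quoted from [BHN] and resting on [D, G]; the scalar upper bound of [BHN]; supersolutions and comparison for the system | One truncated energy estimate, proved below from (S) with no iteration |
| (B) | A uniform eigenvalue estimate from [BHN]; iterated weak Harnack inequalities; global gradient bounds; entire solutions; the Bendixson–Dulac theorem | One Lyapunov inequality and comparison, both proved below |
| (C) | The scalar spreading theorem for exterior domains from [BHN]; their Theorem 1.9 | One explicit subsolution and (B) |

The statements also improve. Part (A) gives the general bound on $w^*$ left open in [YS], removes $d_2$ from their exterior bound, and extends their equal-diffusion bound to $a_1a_2>1$. Part (B) needs none of their geometric hypotheses.

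The tools have classical origins.

- Exponentially weighted energy estimates are standard in heat kernel theory [D].
- Truncation at a level is due to De Giorgi and Stampacchia. The differential inequality in the level follows Ladyzhenskaya and Ural'tseva [LU, Ch. II, §5].
- Lyapunov functionals are used in [DGM] and [GG] to classify entire solutions for which a positive lower bound is already known. Here no such bound is needed, and obtaining one is the long part of the proof in [YS].
- Test functions containing $1/u$, and comparison of a solution with its own time shift, appear in [BHN] and [YS]. The last step of (B) is the argument of [YS].
- Moving subsolutions with compact support go back to Aronson and Weinberger [AW].

Besides existence of solutions, we use only textbook local parabolic theory [L]:

1. The classical maximum principles and Hopf's lemma hold. In particular, $u>0$ on $(0,\infty)\times\overline\Omega$.
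2. $U_t$ and $D^2U$ lie in $L^p_{\rm loc}((0,\infty)\times\overline\Omega)$ for $p<\infty$. Thus Green's formula holds against Lipschitz functions of bounded support.
3. The family $\{U(t,\cdot)\}_{t\ge1}$ is equicontinuous on each compact subset of $\overline\Omega$. Bounded sequences of solutions have subsequences that converge locally in the interior to solutions.

None of these requires uniform smoothness of $\partial\Omega$. Below, $\int$ means $\int_\Omega dx$ and $\iint$ means $\int_0^\infty\!\int_\Omega dx\,dt$. A *Neumann function* is a function $z$ on $[0,\infty)\times\overline\Omega$ with the regularity of $u$ and with $\partial_\nu z=0$. We only need affine combinations of components of solutions.

## 2. The upper bound

**Lemma 1.** *Assume* (S). *Let $d>0$, $r\ge0$, $c>2\sqrt{dr}$ and $\lambda=c/(2d)$. For $x_0\in\overline\Omega$ and $R\ge1$, consider the cone*

$$K=\{(t,x)\in[0,\infty)\times\overline\Omega:\ |x-x_0|+ct<R\}.$$

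*Let $z\le1$ be a Neumann function such that $z\le0$ on $K\cap\{t=0\}$ and $z_t-d\Delta z\le rz$ a.e. in $K\cap\{z>0\}$. Then*

$$z(t,x_0)\le CR^{N+3/2}e^{-\lambda(R-ct)}\qquad(t\ge0),$$

*where $C$ depends only on $N,S,d,r,c$.*

*Proof.* Put $\phi=\lambda(R-|x-x_0|-ct)$ and $g=ze^\phi$. It suffices to show that $G:=\sup g\le CR^{N+3/2}$. Clearly $G$ is finite, and we may assume $G>1$.

We have $g\le1$ outside $K$ and at $t=0$. So for $k>1$, the function $f=(g-k)_+$ has compact support in $K\cap\{t>0\}$. Let $m(k)$ be the space-time measure of $\{g>k\}$, and let

$$F(k)=\iint f=\int_k^\infty m(s)\,ds.$$

On $\{f>0\}$ we have $e^\phi z_t=f_t+\lambda cg$ and

$$
\begin{aligned}
\nabla z\cdot\nabla(fe^\phi)&=(\nabla f-g\nabla\phi)\cdot(\nabla f+f\nabla\phi)\\
&=|\nabla f|^2-k\nabla f\cdot\nabla\phi-gf|\nabla\phi|^2\\
&\ge\tfrac12|\nabla f|^2-\tfrac12\lambda^2k^2-\lambda^2gf .
\end{aligned}
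$$

Multiply the inequality for $z$ by $fe^\phi$ and integrate over $\Omega$. With $\gamma=\lambda c-d\lambda^2-r=c^2/(4d)-r>0$, this gives

$$
\frac12\frac{d}{dt}\int f^2+\frac d2\int|\nabla f|^2+\gamma\int gf\le\frac{d\lambda^2k^2}{2}\,\big|\{x: g(t,x)>k\}\big| .
$$

Since $gf\ge f^2$, integration in time yields

$$\sup_t\int f^2+\iint(|\nabla f|^2+f^2)\le Ck^2m(k).\tag{2}$$

Let $\sigma=2+2/N$. By Hölder's inequality, (S) applied to $f^2$, and (2),

$$
\iint f^\sigma\le\Big(\sup_t\int f^2\Big)^{1/N}\int_0^\infty\|f^2\|_{L^{N/(N-1)}}\,dt\le C\big(k^2m(k)\big)^{\sigma/2}.
$$

Hölder's inequality again gives

$$F(k)\le C_1k\,m(k)^{3/2-1/\sigma}=C_1k\,m(k)^{1/(1-\theta)},\qquad\theta=\frac1{2N+3}.\tag{3}$$

On $[1,G)$ the function $F$ is Lipschitz and positive, with $F'=-m$ a.e. So (3) says that

$$-(F^\theta)'=\theta F^{\theta-1}m\ge\theta\,(C_1k)^{\theta-1}.$$

Integrating over $(1,G)$, we get $G^\theta\le1+C_1^{1-\theta}F(1)^\theta$. Finally, $m(k)\le|K|\le CR^{N+1}$, so letting $k\downarrow1$ in (3) gives $F(1)\le CR^{N+3/2}$. Hence $G\le CR^{N+3/2}$. ∎

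Say that a function $z$ *has speed at most* $c_0\ge0$ if, for all $c>c_0$ and $\varepsilon>0$, there is $L$ such that $z(t,x)\le\varepsilon$ whenever $t\ge0$ and $|x|\ge L+ct$.

**Corollary 2.** *Assume* (S), *and let $d,r,c$ be as in Lemma 1. Let $z\le1$ be a Neumann function with $z(0,\cdot)\le0$ outside a bounded set. Suppose that, for some $L$,*

$$z_t-d\Delta z\le rz\quad\text{in }\{z>0\}\cap\{|x|>L+ct\}.$$

*Then $z$ has speed at most $c$.*

*Proof.* Enlarge $L$ so that $z(0,x)\le0$ for $|x|>L$. Let $c'>c$, $L'\ge L+1$ and $|x_0|\ge L'+c't_0$. The cone of Lemma 1 with $R=|x_0|-L$ lies in $\{|x|>L+ct\}$. Since $R\ge c't_0$,

$$z(t_0,x_0)\le CR^{N+3/2}e^{-\lambda(1-c/c')R}.$$

As $R\ge L'-L$, the right side is uniformly small when $L'$ is large. ∎

**Proof of (A).**

*Step 1: $u$ has speed at most $c_{\rm KPP}$.* We have $u_t-d_1\Delta u\le r_1u$, so Corollary 2 applies for every $c>c_{\rm KPP}$.

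*Step 2: if $d_1=d_2$, then $u$ has speed at most $\bar c$.* Let $z=1-v-a_2u$. Since $1-u-a_1v\ge z$,

$$z_t-d_1\Delta z=-r_2vz-a_2r_1u(1-u-a_1v)\le0\quad\text{where }z>0 .$$

By Corollary 2 with $r=0$, the function $z$ has speed at most $0$.

Put $a=\min\{a_1,1/a_2\}$. Given $c>\bar c$, choose $\varepsilon>0$ with $c>2\sqrt{d_1r_1(1-a+\varepsilon)}$. In some region $\{|x|\ge L+ct\}$ we have $z\le\varepsilon$, and therefore

$$1-u-a_1v\le1-u-av=1-a-(1-aa_2)u+az\le1-a+\varepsilon .$$

Corollary 2 with $r=r_1(1-a+\varepsilon)$ shows that $u$ has speed at most $c$.

*Step 3: $q=1-v$ has speed at most $\bar c$.* It satisfies

$$q_t-d_2\Delta q=r_2v(a_2u-q).$$

Let $c>\bar c$ and $\varepsilon>0$. By Steps 1 and 2, $a_2u\le\varepsilon$ in some region $\{|x|\ge L+ct\}$. So Corollary 2 applies to $q-\varepsilon$ with $d=d_2$ and $r=0$, and $q-\varepsilon$ has speed at most $c$. Since $c$ and $\varepsilon$ are arbitrary, the claim follows.

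Thus $u+1-v$ has speed at most $\bar c$. This gives the limit in (A), because $ct\ge L+c't$ for large $t$ whenever $\bar c<c'<c$. ∎

## 3. Invasion

Let $z$ be a Neumann function, let $\zeta\in C_c^\infty(\mathbb R^N)$, and let $h$ be nondecreasing and locally Lipschitz on the range of $z(t,\cdot)$. Suppose that $h(z)^2\le b\,h'(z)$ for some function $b\ge0$. Green's formula and Young's inequality give

$$
\int\zeta^2h(z)\Delta z=-\int\zeta^2h'(z)|\nabla z|^2-2\int\zeta h(z)\,\nabla\zeta\cdot\nabla z\le\int b\,|\nabla\zeta|^2.\tag{4}
$$

Write $(u,v)\preceq(\tilde u,\tilde v)$ if $u\le\tilde u$ and $v\ge\tilde v$. The largest element of $[0,1]^2$ in this order is $(1,0)$, and the smallest is $(0,1)$. We include a proof of the comparison principle because $\Omega$ is not uniformly smooth.

**Lemma 3.** *If two $[0,1]^2$-valued solutions of (1) satisfy $U(0)\preceq\tilde U(0)$, then $U(t)\preceq\tilde U(t)$ for all $t\ge0$.*

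*Proof.* Let $W=(u-\tilde u)_+^2+(\tilde v-v)_+^2$. Each reaction term is Lipschitz on $[0,1]^2$ and nonincreasing in the other species. So (4) with $h(s)=s_+$ and $b=W$ gives

$$\frac d{dt}\int\zeta^2W\le C\int(\zeta^2+|\nabla\zeta|^2)W,$$

with $C$ independent of $\zeta$. Integrate in time and let $\zeta\to e^{-|x|}$ in $H^1(\mathbb R^N)$, which is allowed because $W$ is bounded. Gronwall's lemma gives $W=0$. ∎

**Proof of (B).**

*Step 1: convergence along a sequence of times.* For $t>0$, set

$$p=1-u,\qquad D=p^3+v^2,\qquad E=\frac1{r_1}\int_u^1\frac{(1-s)^2}{s}\,ds+\frac{v^2}{2r_2}\ge0 .$$

With $h(s)=-(1-s)^2/s$, the equations give

$$E_t=\frac{d_1}{r_1}h(u)\Delta u+\frac{d_2}{r_2}v\Delta v-Q,$$

where

$$Q=p^3-a_1p^2v-pv^2+v^3+(a_2-1)uv^2 .$$

Young's inequality gives $3p^2v\le2p^3+v^3$ and $3pv^2\le p^3+2v^3$. Also, $D=p^3+pv^2+uv^2\le2p^3+v^3+uv^2$. Hence

$$Q\ge\frac{1-a_1}{3}(2p^3+v^3)+(a_2-1)uv^2\ge\kappa D,\qquad\kappa=\min\Big\{\frac{1-a_1}3,\ a_2-1\Big\}>0 .$$

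The function $E$ is chosen so that the same quantity $D$ controls the diffusion terms. Indeed, $h'(u)=p(1+u)/u^2$, so $h(u)^2\le p^3h'(u)$. Apply (4) to $h(u)\Delta u$ with $b=p^3$, and to $v\Delta v$ with $b=v^2$. With $M=\max_i d_i/r_i$, we obtain

$$\frac d{dt}\int\zeta^2E\le-\int\big(\kappa\zeta^2-M|\nabla\zeta|^2\big)D .\tag{5}$$

Let $D_T(x)=T^{-1}\int_1^{T+1}D(t,x)\,dt$. The integral $\int\zeta^2E$ is nonnegative. It is finite at $t=1$, because $u(1,\cdot)$ has a positive minimum on $\overline\Omega\cap\operatorname{supp}\zeta$. Averaging (5) in time therefore gives

$$\limsup_{T\to\infty}\int\big(\kappa\zeta^2-M|\nabla\zeta|^2\big)D_T\le0 .\tag{6}$$

Since $0\le D_T\le2$, this integral is continuous in $\zeta\in H^1(\mathbb R^N)$, uniformly in $T$. So (6) holds for all $\zeta\in H^1(\mathbb R^N)$.

Take $\zeta=e^{-\varepsilon|x|}$ with $0<\varepsilon<\sqrt{\kappa/M}$. Then $\int e^{-2\varepsilon|x|}D_T\to0$. Hence there are times $t_n\to\infty$ with $\int e^{-2\varepsilon|x|}D(t_n,\cdot)\to0$. By equicontinuity,

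$$U(t_n)\to(1,0)\quad\text{locally uniformly in }\overline\Omega .\tag{7}$$

*Step 2: convergence as $t\to\infty$.* By Lemma 3, it suffices to treat the smaller initial value $(\min\{u_0,\frac12\},1)\in\Theta$. So assume that $u_0\le\frac12$ and $v_0\equiv1$.

By (7) and continuity, there is an interval $[\alpha,\beta]$ with $0<\alpha<\beta$ such that $u(\tau,\cdot)>\frac12$ on $\operatorname{supp}u_0$ for all $\tau\in[\alpha,\beta]$. For these $\tau$ we have $U(0)\preceq U(\tau)$. Lemma 3 then gives

$$U(s)\preceq U(s+\tau)\quad\text{for all }s\ge0 .$$

By iteration, the same holds for all $\tau\in\bigcup_{j\ge1}[j\alpha,j\beta]$. This union contains a half-line $[\tau_0,\infty)$. Thus

$$U(t_n)\preceq U(t)\preceq(1,0)\quad\text{for }t\ge t_n+\tau_0,$$

and (7) gives $U(t)\to(1,0)$ locally uniformly.

*Step 3: independence of the data.* Let $U$ and $\tilde U$ have data in $\Theta$, with $\tilde u_0<1$ and $\tilde v_0>0$ on $\overline\Omega$. Since $\tilde U(0)=(0,1)$ outside a compact set, Step 2 gives a time $T$ with $\tilde U(0)\preceq U(T)$. Hence $\tilde U(t)\preceq U(t+T)$ for all $t\ge0$.

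Fix $\mathbf e$, $\xi$ and $A$. If $c$ is ahead for $U$, then every $c'>c$ is ahead for $\tilde U$, since $c't\ge c(t+T)$ for large $t$. Likewise, if $c$ is behind for $\tilde U$, then every $c'\in(0,c)$ is behind for $U$. So each speed of $\tilde U$ is at most the corresponding speed of $U$. If also $u_0<1$ and $v_0>0$, we may exchange $U$ and $\tilde U$. ∎

## 4. Exterior domains

**Proof of (C).** Fix $c_1\in(c,c_{\rm lin})$. Choose $\ell$ so large that

$$\mu:=\frac{d_1N\pi^2}{4\ell^2}+\frac{c_1^2}{4d_1}<r_1(1-a_1).$$

Then choose $L>0$ such that $x+[-\ell,\ell]^N\subset\Omega$ whenever $|x|\ge L$.

For a unit vector $\mathbf e$, a speed $s\in[0,c_1]$ and $t\ge1$, put $y=x-(L+s(t-1))\mathbf e$. On the moving cube $\{y\in[-\ell,\ell]^N\}$, which stays in $\Omega$, define

$$\underline u(t,x)=\delta\exp\Big(-\frac{s\,\mathbf e\cdot y}{2d_1}\Big)\prod_{i=1}^N\cos\frac{\pi y_i}{2\ell}.$$

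This function vanishes on the boundary of the cube, and

$$\underline u_t-d_1\Delta\underline u=\Big(\frac{d_1N\pi^2}{4\ell^2}+\frac{s^2}{4d_1}\Big)\underline u\le\mu\,\underline u .$$

We have $\underline u\le C\delta$ uniformly in $\mathbf e$ and $s$. At $t=1$, all the cubes lie in one compact subset of $\overline\Omega$, where $u(1,\cdot)$ has a positive minimum. So a single small $\delta>0$ ensures, for all $\mathbf e$ and $s$, that

$$\underline u(1,\cdot)\le u(1,\cdot)\qquad\text{and}\qquad\mu\le r_1(1-a_1-\underline u).$$

Since $v\le1$, we have $u_t-d_1\Delta u\ge r_1u(1-a_1-u)$. The maximum principle in the cube gives $u\ge\underline u$. Taking $y=0$ and varying $\mathbf e$ and $s$, we obtain

$$u(t,x)\ge\delta\qquad\text{for }t\ge1,\quad L\le|x|\le L+c_1(t-1).\tag{8}$$

Now let $t_n\to\infty$ and $x_n\in\overline\Omega$ with $|x_n|\le ct_n$. It suffices to show that $U(t_n,x_n)\to(1,0)$ along a subsequence. If $(x_n)$ has a bounded subsequence, this follows from (B).

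Otherwise $|x_n|\to\infty$. A subsequence of $U(t_n+\cdot,x_n+\cdot)$ then converges locally uniformly to a solution $U_\infty=(u_\infty,v_\infty)$ on $\mathbb R\times\mathbb R^N$. By (8) and $c<c_1$, we have $u_\infty\ge\delta$ everywhere.

Let $V$ solve (1) in $\mathbb R^N$ with an initial value $(\chi,1)\in\Theta$ such that $\chi\le\delta$. For every $T>0$ we have $V(0)\preceq U_\infty(-T)$, so $V(T)\preceq U_\infty(0)$ by Lemma 3. Letting $T\to\infty$ and using (B) in $\mathbb R^N$, we get $U_\infty(0,0)=(1,0)$.

This proves the limit in (C). The upper bound on the speeds is (A), since exterior domains satisfy (S). ∎

## 5. Two remarks

**Geodesic distance.** Section 2 remains valid with $|x-x_0|$ replaced by the geodesic distance $d_\Omega(x,x_0)$, and $|x|$ by $d_\Omega(o,x)$ for a fixed $o\in\Omega$. Indeed, $d_\Omega$ satisfies the triangle inequality, has gradient of norm at most $1$, and dominates the Euclidean distance.

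So under (S), all four speeds vanish if $d_\Omega(o,x)/|x|\to\infty$ as $|x|\to\infty$. For the spiral of [YS, Theorem 1.17(a)], this removes the conditions $d_1=d_2$ and $a_1a_2\le1$.

**The logistic equation.** Steps 1 and 2 of Section 3 also work with $v\equiv0$. They show that $[0,1]$-valued Neumann solutions of $u_t=d_1\Delta u+r_1u(1-u)$ with nonzero compactly supported data tend to $1$ locally uniformly, in every locally $C^2$ domain. For this equation, that is the hair-trigger effect without uniform smoothness, which was left open in [R].
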